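\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SO}{SO}
\newcommand{\HH}{\mathbb H}

\title{A short construction of strict contractions between right-angled hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lakeland and Leininger constructed degree $1$ strict contractions between closed right-angled hyperbolic orbifolds, both with arbitrarily small Lipschitz constant and with optimal constant arbitrarily close to $1$. We give a short proof of these two theorems, replacing their metric estimates on convex hulls by one compactness argument at infinity. The proof also produces maps whose optimal Lipschitz constants are known exactly and are dense in $(0,1)$.
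\end{abstract}

\section{Introduction} \label{S:intro}

In dimension two, strict contractions come from complex analysis. A nonconstant holomorphic map between closed hyperbolic surfaces has positive degree, and if it has a branch point then the Schwarz--Pick Theorem makes it $K$--Lipschitz for some $K<1$. Prompted by work of Tholozan \cite{Tholozan}, Lakeland and Leininger \cite{LL} considered the corresponding problem in higher dimensions.

\begin{question}
For $d\geq 3$, is there a map of nonzero degree between closed hyperbolic $d$--orbifolds with Lipschitz constant less than $1$?
\end{question}

Agol found an example with $d=3$, which is recorded in \cite[\S4]{LL}, and Lakeland and Leininger found infinite families with $d=3,4$. The purpose of this note is to simplify their proof.

A \emph{cocompact right-angled rotation group} is the orientation preserving subgroup of the group generated by the reflections in the faces of a compact right-angled polyhedron in $\HH^d$. Write $M_\Gamma=\Gamma\backslash\HH^d$. All maps $f\colon M_\Gamma\to M_{\Gamma'}$ are orbifold maps, that is, they are induced by maps of $\HH^d$ equivariant under a homomorphism $f_*\colon\Gamma\to\Gamma'$.

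\begin{theorem}[Lakeland--Leininger] \label{T:small}
Let $\Gamma,\Gamma'\leq\SO_0(d,1)$, $d\leq 4$, be cocompact right-angled rotation groups. For every $K\in(0,1)$ there are a finite index subgroup $\Gamma_K\leq\Gamma$ and a $K$--Lipschitz map $f\colon M_{\Gamma_K}\to M_{\Gamma'}$ of degree $1$.
\end{theorem}

If the target may also be replaced by a finite cover, the constant can be made sharp. Let $\ell$ denote translation length.

\begin{theorem} \label{T:sharp}
Let $\Gamma,\Gamma'$ be as above. For each $K$ in a dense subset of $(0,1)$ there are finite index subgroups $\Gamma_K\leq\Gamma$ and $\Gamma_K'\leq\Gamma'$, a $K$--Lipschitz map $f\colon M_{\Gamma_K}\to M_{\Gamma_K'}$ of degree $1$, and a hyperbolic element $\gamma\in\Gamma_K$ with
\[ \ell(f_*(\gamma))=K\,\ell(\gamma). \]
\end{theorem}

Letting $K\to0$ in the first statement and $K\to1$ in the second gives Theorems 1.2 and 1.3 of \cite{LL}. There the ratio of translation lengths is shown to tend to $1$. Here it equals $K$, so $K$ is the best Lipschitz constant of any map inducing $f_*$. The bound on $d$ plays no part in the proofs; it reflects the absence of compact right-angled polyhedra when $d\geq5$ (see \cite{PV}).

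We keep the outline of \cite{LL}. Given right-angled polyhedra $Q$ and $Q'$, one contracts $\HH^d$ radially and projects to $Q'$. One then needs a convex union $P$ of copies of $Q$ each of whose faces is sent into a face of $Q'$, since the map on $P$ can then be extended by reflection. Finding $P$ is the main work in \cite{LL}. It is taken to be a hull of a large ball, and is controlled by three estimates: the distance from the hull to the ball, the diameters of its faces, and a Lebesgue number uniform over all targets \cite[Lemmas 3.1--3.3]{LL}. These are then balanced against the rate at which spheres contract.

We instead let the map choose $P$. Call a wall of the tiling by $Q$ \emph{good} if the \emph{entire wall} is sent into a face of $Q'$. Distant walls shrink to points at infinity, so all but finitely many walls are good. The good walls therefore cut out a compact polyhedron, which has the required property by definition. None of the three estimates is needed for either theorem, though in exchange we get no bound on the size of $P$.

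Convex unions of right-angled tiles were used to build finite covers by Scott \cite{Scott} and Agol--Long--Reid \cite{ALR}. The fact that the faces of a large polyhedron look small from its center was used by Gaifullin \cite{Gaifullin} to construct maps of nonzero degree, without Lipschitz bounds. In dimension $3$, Liu and Sun \cite{LiuSun}, refining \cite{Sun}, obtain virtual degree $1$ contractions from any closed oriented hyperbolic manifold to any closed oriented Riemannian one. Their proof rests on the Kahn--Markovic construction and on the subgroup separability theorem of Agol and Wise. We use only textbook facts about closest point projections and reflection groups.

\subsection{Strictly dominating representations}

The motivation in \cite{LL} is the following. Let $\Lambda<\SO_0(d,1)$ be a torsion-free cocompact lattice, and let $\rho\colon\Lambda\to\SO_0(d,1)$ be a representation admitting an equivariant $K$--Lipschitz map of $\HH^d$ with $K<1$. Then the action $\gamma\cdot x=\gamma x\rho(\gamma)^{-1}$ of $\Lambda$ on $\SO_0(d,1)$ is properly discontinuous \cite{GK}. The volume of the quotient is $\Vol(M_\Lambda)+(-1)^d\Vol(\rho)$, up to a factor depending only on $d$ \cite{Tholozan}. If $\Lambda$ has index $m$ in the group $\Gamma_K$ of Theorem~\ref{T:small} and $\rho=f_*|_\Lambda$, then $\Vol(\rho)=m\Vol(M_{\Gamma'})\neq0$. These are the exotic quotients of \cite{LL}. Nothing in this paragraph is used below.

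\medskip

\noindent{\bf Plan of the paper.} Section~\ref{S:contractions} introduces the two maps that we compose. Section~\ref{S:polyhedra} proves two lemmas on right-angled polyhedra, carries out the construction (Theorem~\ref{T:construction}), and deduces Theorems~\ref{T:small} and~\ref{T:sharp}.

\section{Contractions} \label{S:contractions}

We work in the projective model. Thus $\HH^d$ is the open unit ball in $\mathbb R^d$, hyperplanes are flat discs, and a point at hyperbolic distance $r$ from $0$ has Euclidean norm $\tanh r$.

\subsection{Radial maps}

For $0<K<1$, let $h_K$ be the orientation preserving diffeomorphism of $\HH^d$ given in polar coordinates about $0$ by $(r,\theta)\mapsto(Kr,\theta)$. Equivalently, for $x$ at distance $r>0$ from $0$,
\[ h_K(x)=\lambda(r)\,x,\qquad \lambda(r)=\frac{\tanh Kr}{\tanh r}. \]

\begin{lemma} \label{L:radial}
The map $h_K$ is $K$--Lipschitz. It extends continuously to the closed ball by the identity on the unit sphere.
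\end{lemma}

\begin{proof}
The metric is $dr^2+\sinh^2(r)\,d\theta^2$, and $\sinh Kr\leq K\sinh r$ by convexity. The second claim holds because $\lambda(r)\to1$ as $r\to\infty$.
\end{proof}

The next lemma is needed only for Theorem~\ref{T:sharp}. Put $V_t=\{x\in\HH^d \mid x_1=\tanh t\}$. This is the hyperplane orthogonal to the $x_1$--axis at signed distance $t$ from $0$.

\begin{lemma} \label{L:hyperplane}
For $t>0$, we have $h_K(V_{\pm t})\subset\{\pm x_1\geq\tanh Kt\}$.
\end{lemma}

\begin{proof}
The function $\lambda$ is nondecreasing, since $(\log\lambda)'=\frac{2K}{\sinh 2Kr}-\frac{2}{\sinh 2r}\geq0$. A point of $V_{\pm t}$ is at distance $r\geq t$ from $0$, so its image has $\pm x_1=\lambda(r)\tanh t\geq\lambda(t)\tanh t=\tanh Kt$.
\end{proof}

\subsection{Closest point projections}

If $X\subset\HH^d$ is nonempty, closed and convex, each point $x$ has a unique closest point $\pi_X(x)\in X$, and $\pi_X$ is $1$--Lipschitz \cite[Proposition II.2.4]{BH}. This map fixes $X$ pointwise and sends its complement into $\partial X$.

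\section{Right-angled polyhedra construction} \label{S:polyhedra}

\subsection{Reflection groups}

A \emph{right-angled polyhedron} will mean a compact convex $d$--dimensional polyhedron $Q\subset\HH^d$ with all dihedral angles $\pi/2$, and a \emph{face} will always have codimension one. For a face $F$, let $W_F$ be the hyperplane containing it, $\tau_F$ the reflection in $W_F$, and $H_F$ the closed half-space bounded by $W_F$ that does not contain $Q$. Let $\bar\Gamma_Q$ be the group generated by the $\tau_F$, and $\Gamma_Q$ its orientation preserving subgroup. The $\bar\Gamma_Q$--translates of $Q$ are called \emph{tiles}, and those of the $W_F$ are the \emph{walls of $Q$}. We use the following standard consequences of Poincar\'e's polyhedron theorem; see \cite[Chapter 6]{Davis}.

\begin{enumerate}[(R1)]
\item The group $\bar\Gamma_Q$ is discrete. Its defining relations are $\tau_F^2=1$, and $[\tau_F,\tau_G]=1$ whenever $F\cap G\neq\emptyset$.
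\item Every $\bar\Gamma_Q$--orbit meets $Q$ in exactly one point. The stabilizer of $x\in Q$ is generated by the $\tau_F$ with $x\in F$.
\item The walls form a locally finite family, and the tiles are the closures of the components of their complement. Two distinct walls are either disjoint or orthogonal.
\end{enumerate}

The following property of the projection is also noted in \cite[\S3.3]{LL}.

\begin{lemma} \label{L:projection}
If $F$ is a face of a right-angled polyhedron $Q$, then $\pi_Q(H_F)\subset F$.
\end{lemma}

\begin{proof}
Let $x\in H_F$ and $p\in Q\setminus F$, and let $m$ be the foot of the perpendicular from $p$ to $W_F$. Consider another face $G$. If $W_G$ is disjoint from $W_F$, then all of $W_F$ lies on the same side of $W_G$ as $Q$. If $W_G$ is orthogonal to $W_F$, then projection to $W_F$ preserves the sides of $W_G$. In both cases $m$ is on the same closed side of $W_G$ as $Q$, so $m\in Q$. Either $x=m$ or the angle $\angle xmp$ is at least $\pi/2$. Hence $x$ is strictly closer to $m$ than to $p$, and $\pi_Q(x)\neq p$.
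\end{proof}

\subsection{Discarding finitely many walls}

Let $\mathcal W$ be a set of walls of $Q$, none containing $0$. Define $P(\mathcal W)$ to be the intersection of the closed half-spaces that contain $0$ and are bounded by members of $\mathcal W$.

\begin{lemma} \label{L:discard}
If $\mathcal W$ contains all but finitely many walls of $Q$, then $P=P(\mathcal W)$ is a right-angled polyhedron with $0$ in its interior. Its faces lie in members of $\mathcal W$, and $\Gamma_P$ is a finite index subgroup of $\Gamma_Q$.
\end{lemma}

\begin{proof}
By (R3), $P$ is the closure of the component of $\HH^d\setminus\bigcup\mathcal W$ containing $0$, and is a union of tiles. A tile is determined by which side of each wall it lies on. So if $N$ walls are missing from $\mathcal W$, then $P$ contains at most $2^N$ tiles. Thus $P$ is a compact convex polyhedron with faces in members of $\mathcal W$, and it is right-angled by (R3). Reflections in walls belong to $\bar\Gamma_Q$, so $\bar\Gamma_P\leq\bar\Gamma_Q$, and by (R2) the index is the number of tiles in $P$.
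\end{proof}

\subsection{The construction}

Fix right-angled polyhedra $Q$ and $Q'$, with $0$ in the interior of $Q'$, and fix $K\in(0,1)$. The map
\[ g=\pi_{Q'}\circ h_K\colon\HH^d\to Q' \]
is $K$--Lipschitz. Call a wall $W$ of $Q$ \emph{good} if $g(W)$ is contained in a face of $Q'$, and let $\mathcal G$ be the set of good walls. Since $g(0)=0$, no good wall contains $0$.

\begin{theorem} \label{T:construction}
The set $P=P(\mathcal G)$ is a right-angled polyhedron, $\Gamma_P$ has finite index in $\Gamma_Q$, and there is a $K$--Lipschitz map $f\colon M_{\Gamma_P}\to M_{\Gamma_{Q'}}$ of degree $1$. The homomorphism $f_*$ is the restriction of a homomorphism $\rho\colon\bar\Gamma_P\to\bar\Gamma_{Q'}$ that sends each generator $\tau_F$ to the reflection in a face of $Q'$ containing $g(F)$.
\end{theorem}

The point of the argument is the following lemma.

\begin{lemma} \label{L:good}
All but finitely many walls of $Q$ are good.
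\end{lemma}

\begin{proof}
Suppose $W_1,W_2,\ldots$ are distinct walls that are not good. By local finiteness their distances from $0$ tend to infinity, so they are flat discs whose Euclidean diameters tend to zero. After passing to a subsequence, they shrink to a point $\xi$ of the unit sphere. By Lemma~\ref{L:radial}, the sets $h_K(W_i)$ also shrink to $\xi$.

The ray from $0$ to $\xi$ leaves the compact polyhedron $Q'$ through some face $F'$, so $\xi$ lies strictly beyond the Euclidean hyperplane containing $F'$. Therefore $h_K(W_i)\subset H_{F'}$ for large $i$. Lemma~\ref{L:projection} gives $g(W_i)\subset F'$, a contradiction.
\end{proof}

What remains is to extend $g|_P$ by reflection, as in \cite[\S3.4]{LL}.

\begin{proof}[Proof of Theorem~\ref{T:construction}]
Lemmas~\ref{L:discard} and~\ref{L:good} give the claims about $P$ and $\Gamma_P$. Each face $F$ of $P$ lies in a good wall, so we can choose a face $\varphi(F)$ of $Q'$ containing $g(F)$. If $F$ meets $G$, then $\varphi(F)$ meets $\varphi(G)$. By (R1), $\tau_F\mapsto\tau_{\varphi(F)}$ therefore defines a homomorphism $\rho\colon\bar\Gamma_P\to\bar\Gamma_{Q'}$. It sends the generators to reflections, so $\rho^{-1}(\Gamma_{Q'})=\Gamma_P$.

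Define $\widetilde f\colon\HH^d\to\HH^d$ by
\[ \widetilde f(\gamma x)=\rho(\gamma)g(x),\qquad \gamma\in\bar\Gamma_P,\ x\in P. \]
This is well defined by (R2), because $\rho(\tau_F)$ fixes $g(x)$ whenever $x\in F$. The map $\widetilde f$ is $\rho$--equivariant and is $K$--Lipschitz on each translate of $P$. These translates cut any geodesic segment into finitely many pieces, so $\widetilde f$ is $K$--Lipschitz. It descends to a $K$--Lipschitz map $f\colon M_{\Gamma_P}\to M_{\Gamma_{Q'}}$.

To find the degree we count preimages of the point represented by $0$. Since $0$ is interior to $Q'$, (R2) shows that $\rho(\gamma)g(x)\in\Gamma_{Q'}\cdot0$ exactly when $g(x)=0$ and $\rho(\gamma)\in\Gamma_{Q'}$. This happens exactly when $x=0$ and $\gamma\in\Gamma_P$. So there is one preimage. Both it and its image are nonsingular points, and near $0$ the map $\widetilde f$ is the orientation preserving diffeomorphism $h_K$. Hence $\deg f=1$.
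\end{proof}

\subsection{Proofs of Theorems~\ref{T:small} and~\ref{T:sharp}}

Write $\Gamma=\Gamma_Q$ and $\Gamma'=\Gamma_{Q'}$. We may move $Q$ and $Q'$ independently by orientation preserving isometries, as this does not change the oriented orbifolds.

\begin{proof}[Proof of Theorem~\ref{T:small}]
Move $Q'$ so that $0$ is in its interior, and apply Theorem~\ref{T:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
The polyhedron $Q$ has more than $d$ faces, while at most $d$ hyperplanes can be pairwise orthogonal. So two of its walls are disjoint. They are not asymptotic, because a cocompact discrete group has no parabolic elements. Hence they have a common perpendicular, of length $a>0$. Moving $Q$ so that these walls are $V_0$ and $V_a$, and reflecting repeatedly, we find that $V_t$ is a wall of $Q$ for all $t\in a\mathbb Z$. In the same way we arrange that $V_s$ is a wall of $Q'$ for all $s\in a'\mathbb Z$, for some $a'>0$.

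Choose $s\in a'\mathbb Z$ and $t\in a\mathbb Z$ with $0<s<t$, and put $K=s/t$. These values of $K$ are dense in $(0,1)$. Write $e(u)=(\tanh u,0,\ldots,0)$, and let $\sigma_u$ be the open segment between $e(-u)$ and $e(u)$.

\smallskip
\noindent\emph{The target.} Let $\mathcal W'$ be the set of walls of $Q'$ that miss $\sigma_s$, and put $P'=P(\mathcal W')$. Lemma~\ref{L:discard} applies, and $\sigma_s$ lies in the interior of $P'$. Since $V_{\pm s}\in\mathcal W'$, the endpoints $e(\pm s)$ lie in $\partial P'$. Any other wall through $e(\pm s)$ is orthogonal to $V_{\pm s}$, so it contains the $x_1$--axis and is not in $\mathcal W'$. Thus $e(\pm s)$ lies in exactly one face $F'_\pm$ of $P'$, and $F'_\pm\subset V_{\pm s}$.

\smallskip
\noindent\emph{The domain.} Apply Theorem~\ref{T:construction} to $Q$, $P'$ and $K$, obtaining $P$, $\rho$ and a $K$--Lipschitz map $f\colon M_{\Gamma_P}\to M_{\Gamma_{P'}}$ of degree $1$. Here $g(e(u))=e(Ku)$ for $|u|\leq t$. In particular $g$ sends $\sigma_t$ into the interior of $P'$, so every good wall misses $\sigma_t$. Since $Kt=s$, Lemmas~\ref{L:hyperplane} and~\ref{L:projection} give $g(V_{\pm t})\subset F'_\pm$, so the walls $V_{\pm t}$ are good. The argument of the previous paragraph now shows that $e(\pm t)$ lies in a face $F_\pm\subset V_{\pm t}$ of $P$.

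\smallskip
The only face of $P'$ containing $g(e(\pm t))=e(\pm s)$ is $F'_\pm$, so $\rho(\tau_{F_\pm})=\tau_{F'_\pm}$. The element $\gamma=\tau_{F_+}\tau_{F_-}\in\Gamma_P$ translates the $x_1$--axis by $4t$, and $f_*(\gamma)=\tau_{F'_+}\tau_{F'_-}$ translates it by $4s=4Kt$. Take $\Gamma_K=\Gamma_P$ and $\Gamma_K'=\Gamma_{P'}$.
\end{proof}

\end{document}
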